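# Virtual Khovanov homology via homology orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tubbenhauer extended Bar-Natan's cobordism complex to virtual links and showed that its homotopy type is an invariant over every commutative ring. We give a short proof of this theorem. All signs and boundary decorations of the complex come from one datum, an orientation of the real homology of a cobordism relative to its source. Faces then anticommute because two basis vectors are exchanged, and invariance passes from classical tangles to virtual links by excision.

## 1. Introduction

### 1.1 Virtual Khovanov homology

Khovanov homology [Kh] is built from a cube of resolutions whose edges merge or split circles. For Kauffman's virtual links [Ka] an edge may also turn one circle into one circle, and the classical sign rule no longer gives a chain complex. Manturov [M] repaired this with signs depending on orientations and orderings of the circles.

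Building on Bar-Natan [BN] and on Turaev and Turner [TT], Tubbenhauer [T1, T2] lifted the theory to a category $\mathcal U$ of decorated, possibly non-orientable cobordisms. He assigns to a diagram $D$ a *topological complex* $[\![D]\!]$ over $\mathcal U$. Let $\mathcal U^l$ be the quotient of $\mathcal U$ by Bar-Natan's local relations.

**Theorem 1.1 (Tubbenhauer).** *Let $R$ be a commutative unital ring and $D$ an oriented virtual link diagram.*

- *(a) Every face of $[\![D]\!]$ anticommutes in $\mathcal U$. Up to isomorphism, the resulting chain complex is independent of the choices in its definition.*
- *(b) If $D$ and $D'$ are related by isotopies and generalised Reidemeister moves, then $[\![D]\!]$ and $[\![D']\!]$ are homotopy equivalent over $\mathcal U^l$.*
- *(c) If $D$ is classical, then $[\![D]\!]$ is isomorphic to the classical complex.*

Part (b) is Theorem 2.3.8 of the thesis [T1], the main theorem of its part on virtual links. Part (a) is Theorem 2.3.17 with Lemma 2.3.13, and (c) is Theorem 2.3.9. The independent second part of the thesis, on $\mathfrak{sl}_3$ web algebras, is not treated here.

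### 1.2 A brief summary

The idea is that *the virtual signs are orientations of homology groups, and homology satisfies excision*. Whether a saddle merges, splits or is non-orientable depends on the whole diagram. Its homology relative to its source is always the line spanned by its core. This removes the case distinctions of the earlier proofs.

| | In [T1] | Here |
|---|---|---|
| $d^2=0$ | reduction by virtualisation to ten basic faces and the disjoint ones | exchange of two basis vectors |
| Numberings, orientations | sign counts and spanning trees | functoriality |
| Reidemeister moves | classical homotopies, rechecked for the different closures | excision |

Manturov's proof also enumerates faces. His construction was reformulated in [DKK] and [BKM]. He notes that the local theory of [KR] applies to virtual links, but that theory does not give the topological complex over an arbitrary ring. The text of the recent preprint [N] was not available to us, so we make no comparison with it.

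Several ingredients are borrowed. Homology orientations are familiar from Turaev's sign-refined torsion [Tu], and Kronheimer and Mrowka [KM] use them to fix signs in a cube of resolutions. Oriented cores are the arrows of odd Khovanov homology [ORS], which also contains the cube argument of Step 4 below. The twist in Section 4.1 is a form of the suspension of graded Frobenius algebras, see Clivio [C]. Our contribution is to identify Tubbenhauer's signs with homology orientations and to derive Theorem 1.1 from this.

From [T1] we use only definitions. Besides elementary surface topology we quote two classical results, Theorems 2.1 and 3.4, on which [T1] also builds. Neither involves virtual links or non-orientable surfaces. The outline is as follows.

- Section 2 recalls $\mathcal U$ and introduces homology orientations.
- Section 3 defines the complex and proves Theorem 1.1 using a *sign functor*.
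- Section 4 constructs this functor.

**Notation.** As in [T1], c- and v- abbreviate classical and virtual. We write $H(X,Y)=\bigoplus_iH_i(X,Y;\mathbb R)$. Complexes are bounded, and their terms are formal direct sums.

Let $X,X',M$ be compact 1-manifolds with the same boundary $B$, possibly empty. A *cobordism* $C\colon X\to X'$ is a compact abstract surface with boundary $X\cup(B\times I)\cup X'$, up to homeomorphism fixing the boundary. Glueing on $M\times I$ gives a cobordism $C\cup M\colon X\cup M\to X'\cup M$.

A *label* on a closed 1-manifold is a numbering and an orientation of its circles. It identifies the manifold, uniquely up to isotopy, with the union $\mathbf n$ of $n$ standard circles. These are the objects of all our categories of closed 1-manifolds. The union of cylinders realising a permutation $\sigma$ is denoted by $P_\sigma$.

## 2. The topological categories

### 2.1 The decorated category

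Let $\mathbf{Cob}$ be the category of oriented cobordisms between the objects $\mathbf n$.

**Theorem 2.1** ([A], [Ko]). *For every commutative Frobenius object $(A,\iota,m,\varepsilon,\Delta)$ in a symmetric monoidal category, there is a symmetric monoidal functor from $\mathbf{Cob}$ sending the circle to $A$, the two discs to $\iota,\varepsilon$ and the two pairs of pants to $m,\Delta$. These four cobordisms generate $\mathbf{Cob}$.*

The category $\mathcal U=u\mathbf{Cob}^2_R(\emptyset)$ of [T1, Definition 2.2.1] is $R$-linear and symmetric monoidal, with symmetries $\tau_\sigma$. Its generators are $\iota,m,\varepsilon,\Delta$ with all decorations positive, the cylinder $\Phi$ with one end attached by a reflection, and the twice punctured projective plane $\theta$. A negative decoration means composition with $\Phi$. Each word in the generators has an underlying cobordism. We need only the following parts of the definition.

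- **(U1)** $(\mathbf 1,\iota,m,\varepsilon,\Delta)$ is a commutative Frobenius object.
- **(U2)** $\Phi^2=1$, $\ \Phi\iota=\iota$, $\ \Phi m(\Phi\otimes\Phi)=m$, $\ \varepsilon\Phi=-\varepsilon$, $\ (\Phi\otimes\Phi)\Delta\Phi=-\Delta$.
- **(U3)** Words with the same non-orientable underlying cobordism are equal, and each equals its own negative.

Here (U3) records that non-orientable morphisms carry no decorations, that they are taken up to homeomorphism, and that $\theta=-\theta$.

By (U1) there is a symmetric monoidal functor $Z\colon\mathbf{Cob}\to\mathcal U$. Let $W_{ij}\colon\mathbf 0\to\mathbf 4$ consist of a tube joining the circles $i,j$ and two discs. The *local relations* are the linear combinations

$$w=\text{sphere},\qquad w=\text{torus}-2,\qquad w=W_{12}+W_{34}-W_{13}-W_{24}. \tag{2.1}$$

The category $\mathcal U^l$ is the quotient of $\mathcal U$ by the tensor ideal generated by the $Z(w)$.

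### 2.2 Homology orientations

**Definition 2.2 (Homology orientation).** A *homology orientation* of $C\colon X\to X'$ is an orientation $o$ of the vector space $H(C,X)$. We put $-(C,o)=(C,-o)$. The zero space has two orientations $\pm$, and cylinders are given $+$. The *parity* of $C$ is
$$|C|=\dim H(C,X)\equiv\chi(C)-\chi(X)\pmod 2.$$
It is additive under composition.

Orientations of a finite dimensional chain complex correspond to orientations of its homology. Namely, take cycles $h_1,\dots,h_r$ representing a homology basis and complete them to a basis
$$(h_1,\dots,h_r,\ \partial b_1,b_1,\dots,\partial b_p,b_p)$$
of the complex. Another choice of the $b_j$ changes the determinant by a square. Hence a homology orientation can be written as an ordered list of oriented cells of $(C,X)$. We *compose* homology orientations of $C\colon X\to X'$ and $C'\colon X'\to X''$ by concatenating their lists. This is associative.

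The result depends only on the exact homology sequence of the triple $(C'\circ C,C,X)$. To see this, let $\delta$ be its connecting map. Choose bases $(h,\delta c)$ of $H(C,X)$ and $(c,h')$ of $H(C',X')$, where $h'$ is a basis of $\ker\delta$ and $c=(c_1,\dots,c_t)$. Regrouping the concatenated list into pairs $(\partial c_i,c_i)$ shows that the composite orientation is $(-1)^{t(t-1)/2}(h,h')$. In particular, if $\delta=0$, we just concatenate homology bases.

**Definition 2.3.** The category $\mathcal H$ has objects $\mathbf n$. Its morphisms are cobordisms with a homology orientation, up to homeomorphisms fixing the boundary and respecting the homology orientation. The category $\mathcal H^+$ is defined likewise, using oriented cobordisms and orientation preserving homeomorphisms. We suppress the forgetful functor $\mathcal H^+\to\mathcal H$.

**Lemma 2.4.** *Let $C\colon X\to X'$ and $C'\colon M\to M'$ be cobordisms with the same $B$.*

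- *(a) (Excision) We have $H(C,X)=H(C\cup M,X\cup M)$. So $C$ and $C\cup M$ have the same homology orientations, compatibly with composition.*
- *(b) (Interchange) For any homology orientations of $C$ and $C'$,*
$$(X'\cup C')\circ(C\cup M)=(-1)^{|C||C'|}\,(C\cup M')\circ(X\cup C').$$
- *(c) (Rigidity) No morphism of $\mathcal H^+$ equals its negative.*

*Proof.* (a) Retract $M\times I$ onto $(M\times0)\cup(B\times I)$ and excise $M$. This also identifies the exact sequences that determine compositions.

(b) Both sides have underlying surface $C\cup C'$. By Mayer–Vietoris its relative homology is $H(C,X)\oplus H(C',M)$. The two sides list these summands in opposite orders.

(c) Let $g$ be an orientation preserving homeomorphism of a cobordism $\Sigma$ fixing the boundary. We must show that it has positive determinant on the relative homology. As $g$ fixes the source, it suffices to show this on $H(\Sigma)$. On both $H_0$ and $H_2$ the determinant is the sign of the permutation of the closed components, so these two factors cancel. On $H_1$ the map $g$ fixes the image of $H_1(\partial\Sigma)$ and is symplectic on the quotient, so it has determinant $1$. ∎

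## 3. The topological complex for virtual links

### 3.1 The definition of the complex

We recall [T1, Definitions 2.3.1, 2.3.3 and 2.3.4]. The *standard saddle* is a fixed oriented disc, viewed as a cobordism from two arcs to two arcs. One source arc and one target arc are marked. An *x-marker* at a crossing selects one of the two rotations identifying its saddle with the standard one. The three ways of joining the four endpoints close the standard saddle up to a merge, a split or a non-orientable surface.

**Definition 3.1 (The topological complex).** Choose an x-marker at each c-crossing of $D$ and a label on each resolution $\gamma_a$, for $a\in\{0,1\}^n$. Place $\gamma_a$ in degree $|a|-n_-$, where $|a|=\sum a_i$ and $n_-$ counts negative crossings. Each edge of the cube is a cobordism $S\colon\gamma_a\to\gamma_{a'}$ with one saddle, and it carries the following morphism $d_S$ of $\mathcal U$.

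If $S$ is non-orientable, then $d_S$ is this surface. Otherwise, orient the component containing the saddle like the standard saddle, and each cylinder like its source. Let $\Phi_1,\Phi_2$ apply $\Phi$ to those source and target circles, respectively, whose labels disagree with this orientation.

Let $\sigma_1,\sigma_2$ reorder the source and target circles as follows. The marked circle comes first, then the other circle meeting the saddle if there is one, and then the untouched circles, in the same order on both sides. Set

$$d_S=\operatorname{sgn}(\sigma_1)\operatorname{sgn}(\sigma_2)\ \Phi_2\,\tau_{\sigma_2}^{-1}\,(y\otimes1)\,\tau_{\sigma_1}\,\Phi_1, \tag{3.1}$$

where $y=m$ for a merge and $y=\Delta$ for a split.

We have spelled out two conventions of [T1]. The common order of the untouched circles is that of [M] and is used in the proof of [T1, Lemma 2.3.12]. The "sign 0" of a non-orientable saddle means that no sign is attached, as in [T1, Example 2.3.7].

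Now orient the core of the standard saddle from the marked source arc to the other one. By excision this gives *every* edge $S$ a homology orientation $\kappa$, whether $S$ is orientable or not. The next proposition is proved in Section 4.

**Proposition 3.2 (The sign functor).** *There are functors $s\colon\mathbf{Cob}\to\mathcal H^+$ and $F\colon\mathcal H\to\mathcal U$ with the following properties.*

- *(i) The oriented cobordism underlying $s(\Sigma)$ is $\Sigma$. Moreover, $s(\Sigma\amalg1)=s(\Sigma)\amalg1$ and $Fs=Z$.*
- *(ii) $F(-f)=-F(f)$.*
- *(iii) $F(S,\kappa)=d_S$ for every edge $S$ of every cube.*

### 3.2 The invariance

**Lemma 3.3.** *Theorem 1.1(a) holds. Moreover, isotopies and the virtual and mixed Reidemeister moves do not change the isomorphism class of $[\![D]\!]$.*

*Proof.* By Proposition 3.2, $[\![D]\!]$ is the image under $F$ of the cube in $\mathcal H$ with edges $(S,\kappa)$. A saddle has odd parity, so the faces of this cube anticommute by Lemma 2.4(b).

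For two choices of labels, the identity cylinders of the resolutions form an isomorphism between the two cubes in $\mathcal H$. Changing the x-marker at the $i$-th crossing reverses its core. This is undone by multiplying $\gamma_a$ by $(-1)^{a_i}$. The order of the crossings is never used.

Finally, the cube depends only on the c-crossings and on the abstract 1-manifold outside them. The listed moves preserve these data. ∎

For the classical moves, let $B$ be an even set of points on the boundary of a disc. Let $\mathbf{Cob}^3(B)$ be Bar-Natan's $\mathbb Z$-linear category of crossingless tangles with boundary $B$ and cobordisms embedded in $D^2\times I$. An oriented c-tangle diagram $T$ has a complex $[\![T]\!]_c$ over this category. The resolution $T_a$ sits in degree $|a|-n_-$, and an edge $e$ carries $\nu_eS_e$. Here $S_e$ is its saddle, and the signs $\nu_e$ have product $-1$ around each face.

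**Theorem 3.4** ([BN, Theorem 1]). *If two c-tangle diagrams differ by a Reidemeister move, then their complexes are homotopy equivalent modulo the sphere, torus and four tubes relations.*

**Proposition 3.5 (Closing up).** *Let $E$ be the part of an oriented v-link diagram outside a disc, with endpoints $B$. There is an additive functor $G$ from $\mathbf{Cob}^3(B)$ to complexes over $\mathcal U$ which descends to the quotients by the local relations and satisfies*
$$\operatorname{Tot}G([\![T]\!]_c)\cong[\![T\cup E]\!]$$
*for every compatibly oriented c-tangle diagram $T$ in the disc.*

*Proof.* **Step 1: Orientations.** Shade alternate arcs of $\partial D^2\setminus B$, leaving the boundary unshaded if $B=\emptyset$. This extends uniquely to a checkerboard shading of the complement of any crossingless tangle or embedded cobordism, and so orients them. Forgetting embeddings gives a functor from $\mathbf{Cob}^3(B)$ to the linearised category of abstract oriented cobordisms with signed boundary points $B$. We define $G$ on the latter category.

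Fix an oriented 1-manifold $N$ with boundary $-B$. For every object $X$, number the circles of $X\cup N$. For $C\colon X\to X'$, define a homology orientation $o_C$ of $C$ by
$$s(C\cup N)=(C\cup N,o_C).$$
By Lemma 2.4(a) and (c), it is well defined and compatible with composition. The auxiliary closure $N$ has nothing to do with $E$.

**Step 2: The functor.** Let $E_b$ run through the resolutions of $E$, and label each $X\cup E_b$ arbitrarily. Let $G(X)$ have the terms $X\cup E_b$ in degree $|b|-n_-(E)$. Its differential $d_E$ consists of the maps $F(S,\kappa)$ for the saddles of $E$. This is a complex by Lemma 2.4(b).

By excision, $o_C$ is also a homology orientation of each $C\cup E_b$. Put
$$G_b(C)=F(C\cup E_b,o_C),\qquad G(C)=\bigoplus_b(-1)^{|b||C|}G_b(C).$$
By Lemma 2.4(b), moving $C$ past a saddle of $E$ costs the sign $(-1)^{|C|}$. Hence $G(C)$ is a chain map. Since each $G_b$ is a functor and parity is additive, $G$ is a functor.

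**Step 3: The local relations.** In terms of abstract oriented surfaces, every instance of a local relation has the form $C\circ(w\amalg1_X)$, with $w$ as in (2.1). For the four tubes relation, $C$ is the common part of the four surfaces. (Deleting a torus may reverse the orientations of closed components inside it. This does not change them as abstract oriented surfaces.)

The terms $W\colon\mathbf0\to\mathbf k$ of $w$ all have even parity. We have $(W\amalg1_X)\cup N=P_\sigma\circ(W\amalg1)$ for a renumbering $\sigma$ independent of $W$. By Proposition 3.2(i), $o_{W\amalg1_X}$ is therefore the homology orientation of $s(W)$, up to a sign independent of $W$. It follows that
$$G_b(W\amalg1_X)=u\circ F(s(W)\amalg1)=u\circ(Z(W)\otimes1),$$
where $u$ is a signed relabelling isomorphism independent of $W$. Thus $G_b(w\amalg1_X)=u\circ(Z(w)\otimes1)$, which vanishes in $\mathcal U^l$.

**Step 4: The comparison.** The total complex has terms $T_a\cup E_b$ and differential $d_E+(-1)^{|b|}G(d_T)$, where $d_T$ is the differential of $[\![T]\!]_c$. Its terms, degrees and $E$-edges are those of $[\![T\cup E]\!]$. Since saddles are odd, an edge $e$ of $T$ carries $\nu_eF(S_e\cup E_b,o_{S_e})$. Write
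$$\nu_e\,o_{S_e}=\eta_e\,\kappa,\qquad\eta_e=\pm1.$$
This is an equation between orientations of the homology of the local saddle $S_e$. So $\eta_e$ does not depend on $b$.

Consider the two cubes in $\mathcal H^+$ with edges $\nu_e\,s(S_e\cup N)$ and $(S_e\cup N,\kappa)$. The first anticommutes because $s$ is a functor, and the second by Lemma 2.4(b). By Lemma 2.4(c), the product of the $\eta_e$ around each face is $1$.

Hence the product $\lambda_a$ of the $\eta_e$ along an increasing path from $0$ to $a$ is independent of the path. Multiplying $T_a\cup E_b$ by $\lambda_a$ gives the required isomorphism. ∎

**Proof of Theorem 1.1.** Lemma 3.3 gives (a) and reduces (b) to the classical moves. For such a move write $D=T\cup E$ and $D'=T'\cup E$, where $T,T'$ are the c-tangle diagrams in the disc of the move. Additive functors and totalisation preserve homotopy equivalences. So Theorem 3.4 and Proposition 3.5 give, over $\mathcal U^l$,
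$$[\![D]\!]\cong\operatorname{Tot}G([\![T]\!]_c)\simeq\operatorname{Tot}G([\![T']\!]_c)\cong[\![D']\!].$$

For (c), take $B$, $E$ and $N$ empty and use the labels of Step 1 in Step 2. Then $G=Fs=Z$, and Proposition 3.5 gives $[\![D]\!]\cong Z([\![D]\!]_c)$. ∎

**Remark 3.6.** We have $\chi(C\cup E_b)=\chi(C)-\tfrac12\#B$, which is Bar-Natan's degree of $C$. His equivalences have degree zero [BN, Theorem 3], so ours respect the quantum grading too.

## 4. Technical points

It remains to prove Proposition 3.2.

### 4.1 Oriented cobordisms

For $f\colon\mathbf n\to\mathbf n'$ in $\mathcal H^+$ we have $|f|\equiv n+n'$. Indeed, the Euler characteristic of an orientable surface has the parity of its number of boundary circles. Define
$$f\otimes1_{\mathbf k}=f\amalg1_{\mathbf k},\qquad 1_{\mathbf k}\otimes f=(-1)^{k|f|}\,1_{\mathbf k}\amalg f,\qquad \tau_\sigma=\operatorname{sgn}(\sigma)P_\sigma. \tag{4.1}$$

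**Lemma 4.1.** *These rules make $\mathcal H^+$ a strict symmetric monoidal category.*

*Proof.* Tensoring with an identity on either side is functorial, by excision and additivity of parity. These operations are visibly associative and unital. For $f\colon\mathbf n\to\mathbf n'$ and any $g$, Lemma 2.4(b) shows that $(f\otimes1)(1\otimes g)$ and $(1\otimes g)(f\otimes1)$ differ by the factor $(-1)^{|g|(n+n'+|f|)}=1$.

The exchange of $\mathbf n$ and $\mathbf k$ has sign $(-1)^{nk}$. It is natural in $f$ because $n'k\equiv nk+k|f|$. The remaining axioms hold because $\operatorname{sgn}$ is multiplicative. ∎

Let $m,\Delta\in\mathcal H^+$ be the merge and the split obtained by closing up the standard saddle, with homology orientation $\kappa$ and the marked circle first. Give the two discs $\iota,\varepsilon$ the homology orientations for which
$$m(\iota\otimes1)=1,\qquad(\varepsilon\otimes1)\Delta=1. \tag{4.2}$$

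For $f\in\mathcal H^+$, define $\bar f$ by reversing the orientation of the surface and reflecting all boundary parametrisations, keeping the homology orientation. This is a symmetric monoidal automorphism of $\mathcal H^+$.

**Lemma 4.2.** *The tuple $(\mathbf1,\iota,m,\varepsilon,\Delta)$ is a commutative Frobenius object of $\mathcal H^+$, and*
$$\bar\iota=\iota,\qquad\bar m=m,\qquad\bar\varepsilon=-\varepsilon,\qquad\bar\Delta=-\Delta.$$

*Proof.* Each axiom holds up to a sign, since its two sides are the same oriented surface. By Lemma 2.4(c), the sign is $+$ as soon as the two sides agree after capping off a circle. This follows from (4.2) and, after the first row, from the first row of the table.

| Axiom | Precompose with | Both sides become |
|---|---|---|
| $m(1\otimes\iota)=1$ | $\iota$ | $\iota$ |
| $m\tau=m$ | $\iota\otimes1$ | $1$ |
| $m(m\otimes1)=m(1\otimes m)$ | $\iota\otimes1\otimes1$ | $m$ |
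| $(m\otimes1)(1\otimes\Delta)=\Delta m$ | $\iota\otimes1$ | $\Delta$ |
| $(1\otimes m)(\Delta\otimes1)=\Delta m$ | $1\otimes\iota$ | $\Delta$ |

The coalgebra axioms are the first three rows with arrows reversed and $\varepsilon,\Delta$ in place of $\iota,m$.

The relative homology of $\iota$ is spanned by a point, and that of $\varepsilon$ by the fundamental class of the disc. Hence $\bar\iota=\iota$ and $\bar\varepsilon=-\varepsilon$. Also $\bar m=\pm m$ and $\bar\Delta=\pm\Delta$, and applying the bar to (4.2) determines these signs. ∎

Theorem 2.1 now gives a symmetric monoidal functor $s\colon\mathbf{Cob}\to\mathcal H^+$ preserving underlying cobordisms. By Lemma 2.4(c), every morphism of $\mathcal H^+$ is uniquely of the form $\pm s(\Sigma)$. Thus
$$F^+(\pm s(\Sigma))=\pm Z(\Sigma)$$
defines a symmetric monoidal functor $\mathcal H^+\to\mathcal U$. For $f\colon\mathbf n\to\mathbf n'$ it satisfies
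$$F^+(\bar f)=\Phi^{\otimes n'}\,F^+(f)\,\Phi^{\otimes n}. \tag{4.3}$$
Indeed, both sides are symmetric monoidal functors of $f$ that respect negation, and they agree on the generators by Lemma 4.2 and (U2).

### 4.2 Arbitrary cobordisms

**Proof of Proposition 3.2.** Let $(\Sigma,o)$ be a morphism of $\mathcal H$. If $\Sigma$ is non-orientable, let $F(\Sigma,o)$ be any word with underlying cobordism $\Sigma$. Such a word exists by the classification of surfaces, and its value is unique by (U3).

If $\Sigma$ is orientable, choose an orientation. Then $(\Sigma,o)=\rho_2f\rho_1$ with $f\in\mathcal H^+$, where the cylinders $\rho_1,\rho_2$ reflect the circles whose labels disagree with the chosen orientation. Let $\Phi_i$ apply $\Phi$ to the circles reflected by $\rho_i$, and put
$$F(\Sigma,o)=\Phi_2\,F^+(f)\,\Phi_1.$$

This is independent of the choice. Up to symmetries we can write $f=f_1\otimes f_2$, with $f_1$ any given component. Reversing the orientation of that component replaces $f_1$ by $\bar f_1$. It also changes $\Phi_1,\Phi_2$ by a factor $\Phi$ on each boundary circle of $f_1$. The two changes cancel by (4.3).

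Next we check that $F$ respects composition. If a composite is orientable, orient it and give the two factors the induced orientations. The $\Phi$'s in the middle cancel, and $F^+$ is a functor. If the composite is non-orientable, then its image and the composite of the two images are, up to sign, words with the same non-orientable underlying cobordism. They agree by (U3).

Property (i) holds by construction and (4.1). Property (ii) holds by construction and (U3).

Property (iii) is immediate for a non-orientable edge. Orient any other edge $S$ as in Definition 3.1. Then
$$(S,\kappa)=\rho_2\,P_{\sigma_2}^{-1}\,(y\amalg1)\,P_{\sigma_1}\,\rho_1,\qquad y\in\{m,\Delta\}.$$
By (4.1) we have $F^+(y\amalg1)=y\otimes1$ and $F^+(P_\sigma)=\operatorname{sgn}(\sigma)\tau_\sigma$. So $F(S,\kappa)$ is exactly (3.1). ∎

## 5. Open issues

- The relation $2\theta=0$ enters only through $F$. Does the cube in $\mathcal H$ carry more information about v-links than its image in $\mathcal U$?
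- The cube with edges $(S,\kappa)$ makes sense for a v-tangle without choosing a closure. Can it be used for the fast, piecewise computation of virtual Khovanov homology that is left open in [T1, Section 2.6]?
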